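\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cd}{\,\cdot\,}
\newcommand{\cB}{{\mathcal B}}

\begin{document}

\title[Global existence in waveguides]{A short proof of global existence for nonlinear hyperbolic equations in waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metcalfe, Sogge and Stewart proved that quadratic quasilinear wave and Klein-Gordon equations in a waveguide $\R^n\times\Omega$, $n\ge3$, have global small solutions under Dirichlet boundary conditions. We give a short proof that rests on the energy identity, Sobolev's lemma and elliptic regularity in $\Omega$. Decay comes from the constant coefficient energy flux through a piece of a hyperboloid lying below the last time slice. No eigenfunction expansion, pointwise Klein-Gordon estimate or hyperboloidal foliation is needed. The same argument gives their two theorems for Neumann boundary conditions.
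\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain with smooth boundary, and let $m\ge0$. Our subject is the problem
\begin{equation}\label{eq}
\begin{cases}
(\square+m^2)u=Q(u,u',u''),\qquad (t,x,y)\in\R_+\times\R^n\times\Omega,\\
u(0,\cd)=f,\quad \partial_tu(0,\cd)=g,
\end{cases}
\end{equation}
where $\square=\partial_t^2-\Delta_x-\Delta_y$. It is supplemented by the Dirichlet condition
\begin{equation}\label{dir}
u|_{y\in\partial\Omega}=0
\end{equation}
or by the Neumann condition
\begin{equation}\label{neu}
\partial_\nu u|_{y\in\partial\Omega}=0.
\end{equation}
We write $\partial_0,\dots,\partial_{n+d}$ for the derivatives in $(t,x,y)$ and $u'$ for the full gradient, and we sum repeated indices from $0$ to $n+d$. The nonlinearity is
\begin{equation}\label{Q}
Q=\gamma^{ij}\partial_i\partial_ju+R(u,u'),\qquad
\gamma^{ij}=A^{ij}_l\partial_lu+A^{ij}u.
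\end{equation}
Here $R$ is a real quadratic form, and the real constants $A^{ij}_l$, $A^{ij}$ are normalized to be symmetric in $i,j$.

The equation formally determines every $\partial_t^pu(0,\cd)$ from $f$ and $g$. We call the data \emph{compatible} if all of these functions satisfy the boundary condition. We always assume that $f,g\in C^\infty(\R^n\times\overline\Omega)$ are compatible, that they vanish for $|x|>B$ with $B$ fixed, and that
\begin{equation}\label{small}
\|f\|_{H^N(\R^n\times\Omega)}+\|g\|_{H^{N-1}(\R^n\times\Omega)}\le\varepsilon,
\qquad N=3(n+d)+5.
\end{equation}

Our main purpose is a new proof of the following theorem of Metcalfe, Sogge and Stewart \cite[Theorem 1.1]{MSS}.

\begin{theorem}\label{thm1}
Let $n\ge3$ and $m\ge0$. If $\varepsilon$ is sufficiently small, then the Dirichlet problem \eqref{eq}, \eqref{dir} has a global smooth solution.
\end{theorem}

For the Neumann problem we impose, as in \cite{MSS}, a condition on the quasilinear terms. For each normal vector $\theta=(0,\dots,0,\nu(y))$, $y\in\partial\Omega$, we require that
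\begin{equation}\label{nc}
A^{ij}_l\theta_i\zeta_j\xi_l=0\quad\text{and}\quad A^{ij}\theta_i\zeta_j=0
\qquad\text{whenever }\ \xi\cdot\theta=\zeta\cdot\theta=0.
\end{equation}
The other two theorems of \cite{MSS} then follow with little extra work.

\begin{theorem}\label{thm2}
Let $n\ge3$ and $m>0$, and assume \eqref{nc}. If $\varepsilon$ is sufficiently small, then the Neumann problem \eqref{eq}, \eqref{neu} has a global smooth solution.
\end{theorem}

\begin{theorem}\label{thm3}
Let $m=0$, and assume that $Q=Q(u',u'')$ satisfies \eqref{nc}. If $\varepsilon$ is sufficiently small, then \eqref{eq}, \eqref{neu} has a smooth solution for all $t\ge0$ when $n\ge4$, and for $0\le t\le\exp(c/\varepsilon)$ when $n=3$. The constant $c>0$ does not depend on $\varepsilon$.
\end{theorem}

In \cite{MSS} the last theorem is proved for $Q=Q(\nabla_xu)$. For $n=3$, Metcalfe and Stewart \cite{MS} extended it to quasilinear terms, under the restriction that either $d=1$ or $Q$ contains no $y$-derivatives.

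Without the factor $\Omega$, global existence for quadratic Klein-Gordon equations is due to Klainerman \cite{K} and Shatah \cite{Sh}. Lesky and Racke \cite{LR} treated Dirichlet waveguides with $n\ge5$. To reach $n\ge3$, the authors of \cite{MSS} expand $u$ in eigenfunctions of $\Omega$. They apply to each mode versions of H\"ormander's pointwise estimates \cite[\S7.3]{H} that are uniform in the mass, with separate statements for $n=3$, $n=4$ and $n\ge5$, and they sum the modes by Weyl's law. For the Neumann wave equation they use a second method, based on the weighted space-time estimates of \cite{KSS2}. Related work on product spaces includes \cite{E}.

Another established route to Klein-Gordon decay is to propagate the energy from one hyperboloid $t^2-|x|^2=s^2$ to the next. It goes back to \cite{K} and \cite[Chapter 7]{H} and was developed by LeFloch and Ma \cite{LM}. On products with a closed manifold it was used by Andersson, Blue, Wyatt and Yau \cite{ABWY} and by Huneau and Stingo \cite{HS}. That energy controls only $(s/t)\partial_tu$. Hence the nonlinear estimates carry weights, and the positivity of the quasilinear energy depends on the decay of $\gamma^{ij}$. One must also move the data to a first hyperboloid and continue the solution from hyperboloids.

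We keep the nonlinear argument on the slices $t=\mathrm{const}$, where these issues do not arise. The obstacle is that the solution is then known only for $t\le T$, and every hyperboloid leaves this region. (Estimates that involve later times can be handled by a global iteration; see, e.g., \cite{D}.) We use only the piece of the hyperboloid through $(t,x)$ that lies over a ball of radius $\min(t/2,T-t)$. This piece stays below time $T$, and Sobolev's lemma on it bounds the solution by a multiple of
\begin{equation}\label{idea}
t^{-n/2}+(T-t)^{-n/2}.
\end{equation}
This gives no decay near $t=T$. However, the energy inequality needs only the \emph{time integral} of the sup norm, and for $n\ge3$ the integral of \eqref{idea} over $[1,T-1]$ is bounded independently of $T$. Moreover, the bound is needed only for low order derivatives, so all of $Q$ can be treated as a source term when we derive it.

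The flux through hyperboloids and the Sobolev inequality on them are taken from \cite{K,H,LM}. The use of the equation to recover $y$-derivatives follows \cite{MSS}. What we add is the localization leading to \eqref{idea} and the short continuity argument that it permits. We quote only the Sobolev and Poincar\'e inequalities, the elliptic estimate \eqref{ell}, and the local existence theory that \cite{MSS} also takes as known.

Section 2 contains the Sobolev inequality and Section 3 the linear estimates in the waveguide. Theorem \ref{thm1} is proved in Section 4, and the Neumann theorems in Section 5. Constants $C$ may depend on $n,\Omega,m,B$ and $Q$, but never on $T$ or $\varepsilon$.

\section{Linear estimates in $\R_+\times\R^n$}

We use the vector fields
$$\{Z\}=\{\partial_0,\dots,\partial_n,L_1,\dots,L_n\},\qquad L_j=t\partial_j+x_j\partial_t.$$
The symbol $Z^\alpha$ denotes a product of $|\alpha|$ of them, in any order, and sums over $\alpha$ include all orderings.

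For $s>0$ put $\tau(z)=\sqrt{s^2+|z|^2}$, $z\in\R^n$. The graph $t=\tau(z)$ is a hyperboloid, and $|\nabla\tau|=|z|/\tau<1$.

\begin{lemma}\label{sob}
Let $\cB\subset\R^n$ be a closed ball of radius $\rho$ on which $\tau\ge\rho$. If $h(t,x)$ is smooth near the graph of $\tau$ over $\cB$, then
$$|h(\tau(x),x)|^2\le C\rho^{-n}\sum_{|\alpha|\le n}\int_\cB|(Z^\alpha h)(\tau(z),z)|^2\,dz,\qquad x\in\cB,$$
with $C$ depending only on $n$.
\end{lemma}

\begin{proof}
Write $\tilde h(z)=h(\tau(z),z)$. The chain rule gives $\partial_{z_j}\tilde h=\tau^{-1}\widetilde{L_jh}$. By induction, $\tau^{|\beta|}\partial_z^\beta\tilde h$ is a combination of the functions $\widetilde{Z^\alpha h}$, $|\alpha|\le|\beta|$, whose coefficients are polynomials in $z/\tau$ and hence bounded. Since $\rho\le\tau$, it remains to apply the rescaled Sobolev inequality
$$\sup_\cB|\tilde h|^2\le C\rho^{-n}\sum_{|\beta|\le n}\int_\cB|\rho^{|\beta|}\partial_z^\beta\tilde h|^2\,dz.\qedhere$$
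\end{proof}

\section{Linear estimates for waveguides}

From now on we translate time so that the data are given at $t_0=B+1$. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for norms on $\R^n\times\Omega$ at fixed $t$, and $\|\cdot\|_\Omega$ for the $L^2(\Omega)$ norm at fixed $(t,x)$.

Call $w\in C^\infty([t_0,T]\times\R^n\times\overline\Omega)$ \emph{admissible} if it satisfies the boundary condition under consideration and vanishes for $|x|\ge t-1$. The fields $Z$ preserve admissibility, and they commute with $\square$ and $\partial_y$. Each commutator $[\partial_i,Z]$ is zero or one of $\partial_0,\dots,\partial_n$. Thus $\sum_{|\alpha|\le p}|Z^\alpha w'|$ and $\sum_{|\alpha|\le p}|(Z^\alpha w)'|$ are comparable, which we use without comment. Set
$$E[w](t)=\|w'(t)\|_2^2+m^2\|w(t)\|_2^2.$$

We need two consequences of the usual energy identity.

\begin{lemma}\label{energy}
Let $w$ be admissible.

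\emph{(a)} Let $\gamma^{ij}=\gamma^{ji}$ be smooth with $\sum|\gamma^{ij}|\le1/4$. In the Neumann case assume that $\gamma^{ij}\theta_i\partial_jw=0$ on the boundary. If $G=(\square+m^2)w-\gamma^{ij}\partial_i\partial_jw$, then
\begin{equation}\label{flat}
\sup_{t_0\le t\le T}E[w](t)\le CE[w](t_0)+C\int_{t_0}^T\bigl(\|G\|_2\|w'\|_2+\|\gamma'\|_\infty\|w'\|_2^2\bigr)\,dt.
\end{equation}

\emph{(b)} If $\phi:\R^n\to[t_0,T]$ has Lipschitz constant at most $1$, then
\begin{multline}\label{flux}
\int_{\R^n\times\Omega}\Bigl((1-|\nabla\phi|)|\nabla_{t,x}w|^2+|\nabla_yw|^2+m^2w^2\Bigr)\Big|_{t=\phi(x)}\,dx\,dy\\
\le E[w](t_0)+2\int_{t_0}^T\|(\square+m^2)w\|_2\|w'\|_2\,dt.
\end{multline}
\end{lemma}

\begin{proof}
Let $(a^{ij})=\operatorname{diag}(1,-1,\dots,-1)-(\gamma^{ij})$, and put
$$J^i=2a^{ij}\partial_jw\,\partial_tw-\delta^i_0\bigl(a^{jl}\partial_jw\,\partial_lw-m^2w^2\bigr).$$
Differentiation gives
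$$\partial_iJ^i=2G\,\partial_tw+O(|\gamma'||w'|^2).$$
On the boundary $\theta_iJ^i=2(a^{ij}\theta_i\partial_jw)\,\partial_tw=0$, because the last factor vanishes in the Dirichlet case and the one in parentheses vanishes in the Neumann case. Also, $J^0$ differs from $|w'|^2+m^2w^2$ by at most $|w'|^2/4$. Integrating between two time slices proves (a).

For (b), take $\gamma=0$ and integrate over $t_0<t<\phi(x)$. The integrand on the upper boundary, with respect to $dx\,dy$, is
$$J^0-\sum_{j=1}^nJ^j\partial_j\phi=|w'|^2+m^2w^2+2\,\partial_tw\,\nabla\phi\cdot\nabla_xw.$$
The last term is at least $-|\nabla\phi||\nabla_{t,x}w|^2$.
\end{proof}

The next proposition is the key estimate. Define
$$D[w]=\sum_{|\alpha|\le n}\Bigl(E[Z^\alpha w](t_0)+\int_{t_0}^T\|Z^\alpha(\square+m^2)w\|_2\,\|(Z^\alpha w)'\|_2\,dt\Bigr).$$

\begin{proposition}\label{decay}
If $w$ is admissible, then for $2t_0\le t<T$ and all $x$,
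$$\|\nabla_yw(t,x,\cd)\|_\Omega+m\|w(t,x,\cd)\|_\Omega\le C\bigl(t^{-n/2}+(T-t)^{-n/2}\bigr)D[w]^{1/2}.$$
\end{proposition}

\begin{proof}
We may assume that $|x|<t-1$. Choose $s=\sqrt{t^2-|x|^2}$, so that $\tau(x)=t$. Let $\cB$ be the ball with center $x$ and radius $\rho=\min(t/2,T-t)$. On $\cB$ we have $|\tau-t|\le\rho$, and therefore
\begin{equation}\label{inside}
\max(\rho,t_0)\le\tau\le T.
\end{equation}
Apply Lemma \ref{sob} to $\nabla_yw$ and $mw$ for each fixed $y$, and integrate over $\Omega$. The square of the left side in the proposition is then at most
$$C\rho^{-n}\sum_{|\alpha|\le n}\int_{\cB\times\Omega}\bigl(|\nabla_yZ^\alpha w|^2+m^2|Z^\alpha w|^2\bigr)(\tau(z),z,y)\,dz\,dy.$$
By \eqref{inside}, the function $\phi=\min(T,\max(t_0,\tau))$ equals $\tau$ on $\cB$. So \eqref{flux}, applied to each $Z^\alpha w$, bounds the sum by $2D[w]$.
\end{proof}

It remains to control higher $y$-derivatives, which do not preserve the boundary condition. Recall that if $h\in C^\infty(\overline\Omega)$ satisfies either boundary condition, then
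\begin{equation}\label{ell}
\|\nabla_yh\|_{H^l(\Omega)}\le C_l\|\Delta_yh\|_{H^{l-1}(\Omega)},\qquad l\ge1.
\end{equation}
See \cite[Chapter 5]{T}; in the Neumann case one first subtracts the mean of $h$. Put
$$|v|_p=\sum_{|\alpha|+|\beta|\le p}|\partial_y^\beta Z^\alpha v|.$$

\begin{lemma}\label{normal}
Let $w$ be admissible, $W=(w,w')$ and $F=(\square+m^2)w$. For $p\ge1$, at every $(t,x)$,
$$\bigl\||W|_p\bigr\|_\Omega\le C_p\sum_{|\alpha|\le p}\|Z^\alpha W\|_\Omega+C_p\bigl\||F|_{p-1}\bigr\|_\Omega.$$
If $m=0$, the same holds with $W=w'$.
\end{lemma}

\begin{proof}
Let $S_l$ be the sum of the norms $\|\partial_y^\beta Z^\alpha W\|_\Omega$ over $|\alpha|+|\beta|\le p$ with $|\beta|\le l$. It suffices to show that
$$S_l\le CS_{l-1}+C\bigl\||F|_{p-1}\bigr\|_\Omega,\qquad 1\le l\le p.$$
Let $|\beta|=l$ and $|\alpha|\le p-l$. The terms $\partial_y^\beta Z^\alpha w$ and $\partial_y^\beta Z^\alpha\partial_jw$, $0\le j\le n$, are controlled by $S_{l-1}$: move one $y$-derivative onto $w$, and count $\partial_j$ as a field $Z$. For the remaining terms, \eqref{ell} and the equation give
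$$\|\partial_y^\beta Z^\alpha\nabla_yw\|_\Omega\le C\bigl\|Z^\alpha(\partial_t^2w-\Delta_xw+m^2w-F)\bigr\|_{H^{l-1}(\Omega)}.$$
Here $\partial_t^2w$ and $\Delta_xw$ are sums of components of $Zw'$, so the right side has the required bound.
\end{proof}

\section{The existence theorem for Dirichlet boundary conditions}

Fix $k=n+d+2$ and $K=2k$, so that $N=K+1+n+d$. We use the classical local theory in the following form.

\begin{proposition}\label{local}
For small $\varepsilon$ there are $T_*\in(t_0,\infty]$ and a smooth solution $u$ on $[t_0,T_*)$ that vanishes for $|x|\ge t-1$ and has the following property. If $T_*<\infty$, then either $\sum|\gamma^{ij}|>1/4$ somewhere, or $\sum_{|\alpha|\le K+1}\|\partial^\alpha u(t)\|_2$ is unbounded on $[t_0,T_*)$.
\end{proposition}

See \cite{ST} and \cite[\S9]{KSS}. The support statement is finite propagation speed. The speed is one because $|Q|\le C(|u|+|u'|)$ on compact sets. It also lets one replace the waveguide, on any bounded time interval, by a smooth bounded domain.

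\begin{proof}[Proof of Theorem \ref{thm1}]
Let $U=(u,u')$, and for $t_0\le T<T_*$ set
$$M=M(T)=\sup_{t_0\le t\le T}\bigl\||U|_K\bigr\|_2,\qquad I=I(T)=\int_{t_0}^T\bigl\||U|_k\bigr\|_\infty\,dt.$$
We begin with three elementary facts.

First, $M(t_0)\le C\varepsilon$. Indeed, solve the equation for $\partial_t^2u$. At $t=t_0$, each derivative of $u$ of order at most $K+1$ is then a smooth function, vanishing at the origin, of the derivatives of $f$ and $g$ of orders at most $K+1$ and $K$. These are $O(\varepsilon)$ by \eqref{small} and Sobolev's lemma, and they are supported in $|x|\le B$.

Second, since $k+n+d\le K$, Sobolev's lemma gives
\begin{equation}\label{crude}
\bigl\||U|_k\bigr\|_\infty\le CM,\qquad t_0\le t\le T.
\end{equation}

Third, Leibniz's rule gives
\begin{align}
|Q|_{p-1}&\le C|U|_k|U|_p,&&1\le p\le K,\label{L1}\\
|Z^\alpha Q-\gamma^{ij}\partial_i\partial_jZ^\alpha u|&\le C|U|_k|U|_K,&&|\alpha|\le K.\label{L2}
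\end{align}
To see this, bound the left sides by sums of products $|U|_a|U|_b$. In \eqref{L1} we have $a+b\le p$. In \eqref{L2} the top order term cancels, so that $a,b\le K$ and $a+b\le K+1$. In both cases $\min(a,b)\le k$.

We claim that there are constants $\delta,C_0>0$, independent of $T$ and $\varepsilon$, such that
\begin{equation}\label{boot}
M+I\le\delta\quad\Longrightarrow\quad M+I\le C_0\varepsilon.
\end{equation}
Assume that $M+I\le\delta$, with $\delta$ small.

\smallskip
\noindent\emph{Step 1: removing the $y$-derivatives.}
By \eqref{crude} and \eqref{L1}, $|Q|_{p-1}\le C\delta|U|_p$. Thus the last term in Lemma \ref{normal} can be absorbed, and at every $(t,x)$
\begin{equation}\label{tan}
\bigl\||U|_p\bigr\|_\Omega\le C\sum_{|\alpha|\le p}\|Z^\alpha U\|_\Omega,\qquad 1\le p\le K.
\end{equation}
In addition, Poincar\'e's inequality shows that every admissible $w$ satisfies
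\begin{equation}\label{gap}
\|w\|_\Omega\le C\bigl(\|\nabla_yw\|_\Omega+m\|w\|_\Omega\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 2: the bound for $M$.}
By \eqref{crude}, $\sum|\gamma^{ij}|\le1/4$, and clearly $|\gamma'|\le C|U|_k$. Apply \eqref{flat} to $w=Z^\alpha u$, $|\alpha|\le K$. The function $G$ is the one estimated in \eqref{L2}. Together with \eqref{tan} and \eqref{gap}, this gives
$$M^2\le C\sum_{|\alpha|\le K}\sup_{t_0\le t\le T}E[Z^\alpha u](t)\le C\varepsilon^2+CIM^2.$$
Since $I\le\delta$, we conclude that $M\le C\varepsilon$.

\smallskip
\noindent\emph{Step 3: the bound for $I$.}
We use in turn Sobolev's lemma on $\Omega$, then \eqref{tan}, and then \eqref{gap} together with the fact that $\partial_t,\partial_x$ are among the $Z$. At every $(t,x)$ we obtain
\begin{equation}\label{sup}
\sup_y|U|_k\le C\sum_{|\alpha|\le k+d}\|Z^\alpha U\|_\Omega
\le C\sum_{|\alpha|\le k+d+1}\bigl(\|\nabla_yZ^\alpha u\|_\Omega+m\|Z^\alpha u\|_\Omega\bigr).
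\end{equation}
For these $\alpha$, the quantity $D[Z^\alpha u]$ involves at most $k+d+1+n=K-1$ vector fields applied to $Q$. Hence \eqref{L1} and Step 2 give
\begin{equation}\label{D}
D[Z^\alpha u]\le C\varepsilon^2+CIM^2\le C\varepsilon^2.
\end{equation}
Proposition \ref{decay} now yields
$$\bigl\||U|_k\bigr\|_\infty\le C\varepsilon\bigl(t^{-n/2}+(T-t)^{-n/2}\bigr),\qquad 2t_0\le t<T.$$
We use this for $2t_0\le t\le T-1$. The rest of $[t_0,T]$ has length at most $t_0+1$, and there we use \eqref{crude}. Since $n\ge3$,
$$I\le C\varepsilon+C\varepsilon\int_1^\infty r^{-n/2}\,dr\le C\varepsilon.$$
This proves \eqref{boot}.

\smallskip
The function $M+I$ is continuous in $T$, and it is at most $C\varepsilon$ at $T=t_0$. If $\varepsilon$ is so small that this value and $C_0\varepsilon$ are both less than $\delta$, then \eqref{boot} shows that $M+I\le C_0\varepsilon$ for all $T<T_*$. This excludes both alternatives in Proposition \ref{local}, so $T_*=\infty$.
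\end{proof}

Taking $T=2t$ in Step 3, we also obtain the decay rate $|U|_k\le C\varepsilon t^{-n/2}$.

\section{The existence theorems for Neumann boundary conditions}

Suppose that $u$ and $w$ satisfy \eqref{neu}. Then $u'$ and $w'$ are orthogonal to $\theta$ on the boundary, so \eqref{nc} gives
\begin{equation}\label{conormal}
\gamma^{ij}\theta_i\partial_jw=0,\qquad y\in\partial\Omega.
\end{equation}
This is the hypothesis in Lemma \ref{energy}(a). It also says that \eqref{neu} is the conormal boundary condition for the linear problems that arise in the local iteration; these are treated in \cite{I1,I2}. As in \cite{MSS,MS}, we take as known the resulting local theory, namely Proposition \ref{local} for \eqref{neu} under the assumption \eqref{nc}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Section 4 used the Dirichlet condition only for \eqref{flat} and \eqref{gap}. The first now holds by \eqref{conormal}, and the second is trivial because $m>0$. The proof therefore applies unchanged.
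\end{proof}

When $m=0$, \eqref{gap} fails. We use instead the first term in the flux \eqref{flux}, which has played no role so far.

\begin{proposition}\label{wave}
If $w$ is admissible, then for $4t_0\le t<T$ and all $x$,
$$\|w'(t,x,\cd)\|_\Omega\le C\bigl(t^{-(n-1)/2}+(T-t)^{-n/2}\bigr)D[w]^{1/2}.$$
\end{proposition}

\begin{proof}
Assume that $|x|<t-1$, and take $s$, $\tau$ and $\phi$ as in the proof of Proposition \ref{decay}. Note that $s^2=(t-|x|)(t+|x|)\ge t$.

If $|x|\le t/2$, let $\cB$ be the ball used there. If $|x|>t/2$, let $\cB$ have center $3x/4$ and radius $\rho=|x|/4$. This ball contains $x$, and on it $|x|/2\le|z|\le|x|$, whence $|x|/2\le\tau\le t$. In both cases \eqref{inside} holds and $\tau\le2t$ on $\cB$. Consequently
$$1-|\nabla\tau|=\frac{s^2}{\tau(\tau+|z|)}\ge\frac{s^2}{8t^2}\qquad\text{on }\cB.$$
Lemma \ref{sob}, applied to $w'$, and \eqref{flux} give
$$\|w'(t,x,\cd)\|_\Omega\le C\,(t/s)\,\rho^{-n/2}D[w]^{1/2}.$$
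In the first case $t/s\le2$. In the second, $t/s\le t^{1/2}$ and $\rho\ge t/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Repeat Section 4 with $U=u'$. Since $Q$ does not involve $u$ itself, \eqref{L1} and \eqref{L2} still hold, and \eqref{tan} follows from the last assertion of Lemma \ref{normal}. Step 2 no longer needs \eqref{gap}. Thus $M+I\le\delta$ again implies $M\le C\varepsilon$ and \eqref{D}.

In Step 3, combine the first inequality in \eqref{sup} with Proposition \ref{wave} to get
$$\bigl\||U|_k\bigr\|_\infty\le C\varepsilon\bigl(t^{-(n-1)/2}+(T-t)^{-n/2}\bigr),\qquad 4t_0\le t<T.$$
Integrating as before, we find that $M+I\le C_0\varepsilon$ if $n\ge4$, and that $M+I\le C_0\varepsilon\log(2+T)$ if $n=3$.

For small $\varepsilon$ these bounds are at most $\delta/2$. When $n\ge4$ this holds for all $T$, and when $n=3$ it holds for $T\le t_0+\exp(c/\varepsilon)$ with $c=\delta/(4C_0)$. By continuity, $M+I\le\delta/2$ for all such $T<T_*$. Finally, the bound for $\|\partial_tu\|_2$ keeps $\|u\|_2$ bounded on bounded time intervals. Proposition \ref{local} now gives $T_*=\infty$ for $n\ge4$, and $T_*>t_0+\exp(c/\varepsilon)$ for $n=3$.
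\end{proof}

\end{document}
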